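\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\dtv}{d_{TV}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1.} \textit{#2}\par\noindent}
\setlist[enumerate]{label=(\roman*)}

\title{Sharp convergence to the local limit of the fixed point forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Move the first entry of a permutation of size $n$ to the position named by its value. This operation organizes the permutations into the fixed point forest. Johnson, Schilling, and Slivken proved that a ball of fixed radius $r$ about a random permutation converges in law to the corresponding ball in a tree built from Poisson processes. We show that the total variation distance between the two balls has order $\min(1,r^2/n)$ for all $n$ and $r$. It tends to $0$ exactly when $r=o(\sqrt n)$, and to $1$ exactly when $r/\sqrt n\to\infty$. The lower bound holds for unlabeled trees and comes from a family of subtrees that the limit can never contain. We also obtain the optimal rate $1/n$ for the whole tree of descendants, prove McKinley's conjecture that a random permutation is eventually sorted with probability asymptotic to $1/n$, and show that the mean number of moves is asymptotic to a constant times $2^n/n$.
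\end{abstract}

\section{Introduction}

\subsection{Fixed point forest}

Lay out cards numbered $1,\ldots,n$ in a row, and read the row as a permutation $\pi$. If the first card is $a\neq1$, a \emph{move} takes it out and puts it back so that it occupies position $a$. The result is the \emph{parent} of $\pi$. Joining every permutation to its parent gives the \emph{fixed point forest} $F_n$ of McKinley \cite{McK}. Each component contains one permutation beginning with $1$, called its \emph{base}. The children of $\pi$ arise by \emph{bumping} a fixed point $a\ne1$, which means carrying it to the front.

Let $\pi_n$ be a uniformly random permutation of size $n$, and let $F_n(r)$ be the ball of radius $r$ about it. The main theorem of Johnson, Schilling, and Slivken \cite[Theorem~3.5]{JSS} says that for each fixed $r$, this ball converges in law to the ball $T(r)$ in an explicit random tree $T$. Our aim is to find how far from the root this description stays correct. Regard both balls as unlabeled rooted trees and put
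\[
\Delta(n,r)=\dtv\bigl(F_n(r),T(r)\bigr).
\]
In Theorem~\ref{thm:main} we prove that, for an absolute constant $c>0$,
\[
1-e^{-cr^2/n}\le\Delta(n,r)\le1-e^{-200r^2/n}.
\]
The lower bound holds for all $n$ and $r$, and the upper bound holds for $r\le n/100$. Once $r\ge n/c$, the two laws are mutually singular. Thus the local limit is valid precisely up to radius $o(\sqrt n)$.

The same tools give two further results. Theorem~\ref{thm:leaves} shows that the entire tree of descendants of $\pi_n$ converges at the optimal rate $1/n$. The same rate follows for the limit laws of the distances to the nearest and farthest leaves in \cite[Theorem~5.1]{JSS}. Theorem~\ref{thm:base} answers two questions of McKinley that are highlighted in \cite[Section~6]{JSS}. The base above $\pi_n$ is the identity with probability asymptotic to $1/n$, and the expected distance to the base is asymptotic to $\kappa2^n/n$ for a constant $\kappa>0$.

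\subsection{Reentry}

A card $a$ at position $i$ has \emph{separation} $a-i$. Bumping a card lowers by one the separation of each card that it jumps over. In the limit tree, the bumped card then disappears. In $F_n$ it lands at the front with separation $a-1$, and after $a-1$ more jumps it is a fixed point again. Following \cite{JSS}, we call this \emph{reentry}.

To see reentry within distance $r$, one needs a card of value $O(r)$ in one of the first $O(r)$ positions. The expected number of such cards has order $r^2/n$, which suggests our theorem. However, an unlabeled tree does not show which card was bumped, and reentry can be imitated.

\begin{example}
The permutation $42135$, used in \cite{JSS} to illustrate reentry, has two children. One is a leaf, and the other begins a path ending at depth three. On this path the card $2$ is bumped twice. Now take three cards with separations $2,0,0$, and let bumped cards disappear. They produce exactly the same tree.
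\end{example}

The heart of the lower bound is that such an imitation cannot be sustained. We show that a tree without reentry determines the separations that produced it. We then show that an isolated card which reenters for more than two periods forces contradictory values on these separations.

\subsection{Comparison to earlier work}

The proof in \cite{JSS} uses Stein's method to approximate the cards of small separation by Poisson variables, with error $O(r^2/n)$. It passes from cards to trees by the continuous mapping theorem, with $r$ fixed, and states no rate for the trees. When $r$ grows, the cards drift by up to $r$ places and this passage needs a different argument. We read off the order of the cards after $r$ moves have been made, much as in the analysis of the top-to-random shuffle \cite{AD}, and then count permutations directly.

Regan and Slivken \cite{RS} studied the size of the limiting tree of descendants. We use their description of its vertices by complete sets, together with the right-to-left scan and the bound on path lengths from \cite[Section~4]{JSS}. McKinley \cite{McK} showed that the probability of reaching the identity lies between $1/n$ and $e/n$, and that the greatest distance to a base is $2^{n-1}-1$. Parlett \cite{Par} extended the latter upper bound to a family of related shuffles. We know of no earlier lower bound on $\Delta(n,r)$ that grows with $r$.

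\section{The limiting objects}\label{sec:limit}

\subsection{Words and their trees}

A \emph{word} $\beta$ is a finite sequence of integers, its \emph{letters}. We write $|\beta|$ for its length and $\beta+j$ for the word with $j$ added to every letter. Bumping the displayed zero in $\lambda0\mu$ gives $(\lambda-1)\mu$. The possible sequences of bumps from $\beta$ form a rooted tree $D(\beta)$. A \emph{word tree} is a rooted tree isomorphic to some $D(\beta)$. The descendants of any vertex in a word tree again form a word tree.

A sequence of distinct places in $\beta$ can be bumped in the given order exactly when each of its letters equals the number of earlier places of the sequence lying to its right. Call a set of places \emph{complete} if each of its letters lies between $0$ and the number of places of the set to its right. By the bijection between permutations and inversion tables, a complete set can be bumped in exactly one order, and no other set can be bumped. So the vertices of $D(\beta)$ at depth $j$ correspond to the complete sets of size $j$, as observed in \cite{RS}.

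Scan $\beta$ from right to left, keeping a letter if it lies between $0$ and the number of letters kept so far. The result is the \emph{reduction} $\red\beta$. The kept places form a complete set, and by induction from the right this set contains every complete set. Hence $D(\beta)\cong D(\red\beta)$, and this tree has height $|\red\beta|$ and a unique deepest vertex.

A word is \emph{reduced} if it equals its reduction. Suffixes of reduced words are reduced. A nonempty reduced word ends in $0$, so it has a \emph{standard form} $\lambda0\mu$ in which the displayed zero is the leftmost one.

\begin{lemma}\label{lem:child}
Let $\lambda0\mu$ be a reduced word in standard form.
\begin{enumerate}
\item The word $(\lambda-1)\mu$ is reduced, and it is the unique child of the root whose subtree has maximal height. Deleting this subtree leaves $D(\lambda\mu)$.
\item If $\lambda$ is nonempty, then $\min\lambda$ is the least depth at which $D((\lambda-1)\mu)$ and $D(\lambda\mu)$ have different numbers of vertices. If $\lambda$ is empty, the two trees coincide.
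\end{enumerate}
\end{lemma}

\begin{proof}
The letters of $\lambda$ are positive, so $(\lambda-1)\mu$ is reduced. Its subtree therefore contains the unique deepest vertex. Any other first bump lies in $\mu$ and makes the displayed zero negative forever. This proves (i).

The two words in (ii) have the same complete subsets of $\mu$. Let $a=\min\lambda$. A complete set that meets $\lambda$ has size at least $a$ in $(\lambda-1)\mu$, and at least $a+1$ in $\lambda\mu$. The last letter of $\lambda-1$ is at most $|\mu|$, so $a-1\le|\mu|$. A letter $a-1$ of $\lambda-1$, together with the last $a-1$ letters of $\mu$, is then a complete set of size $a$.
\end{proof}

\begin{lemma}\label{lem:reconstruct}
Reduced words with isomorphic trees are equal.
\end{lemma}

\begin{proof}
We use induction on the height, the case of height $0$ being trivial. Let the standard forms be $\lambda0\mu$ and $\lambda'0\mu'$. By Lemma~\ref{lem:child}(i) and induction, $(\lambda-1)\mu$ and $(\lambda'-1)\mu'$ are the same reduced word $\eta$, and $D(\lambda\mu)\cong D(\lambda'\mu')$. It remains to show that $|\lambda|=|\lambda'|$.

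Suppose that $|\lambda|<|\lambda'|=p$. Then $\lambda'\mu'$ comes from $\lambda\mu$ by raising some nonnegative letters, so every complete set of $\lambda'\mu'$ is complete in $\lambda\mu$. Place $p$ together with the last $\eta_p$ places is complete in $\lambda\mu$, but not in $\lambda'\mu'$. The two trees thus have different sizes, a contradiction.
\end{proof}

\subsection{The limit tree}

We recall the construction of \cite{JSS}. Let $(\xi_k)_{k\in\mathbb Z}$ be Poisson processes of unit intensity on $[0,1]$, and let $U_1,U_2,\ldots$ be uniform on $[0,1]$, all independent. The configuration $\rho_0$ consists of the points of all the $\xi_k$, with those of $\xi_k$ labeled $k$. A point labeled $0$ is bumped by deleting it and lowering by one all labels to its left.

Obtain $\rho_j$ from $\rho_{j-1}$ by raising by one all labels to the left of $U_j$ and adding a point labeled $0$ at $U_j$. Bumping this point returns $\rho_{j-1}$, so the trees of descendants $D(\rho_j)$ increase with $j$. Their union, rooted at $\rho_0$, is $T$.

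\begin{definition}
A rooted tree of radius at most $r$ is \emph{$r$-admissible} if the following two conditions hold.
\begin{enumerate}
\item It has a vertex at distance $r$ from the root.
\item Whenever deleting an edge leaves a component whose vertices all lie at distance less than $r$ from the root, this component, rooted at its endpoint of the edge, is a word tree.
\end{enumerate}
\end{definition}

The ball $T(r)$ is almost surely $r$-admissible. Indeed, it contains $\rho_r$. A component as in (ii) is a finite component of $T$ minus an edge. Every vertex of $T$ has infinitely many ancestors, so this component is the tree of descendants of its root. If its height is $H$, it is the tree of the finite word formed by the labels between $0$ and $H$ at that vertex.

\section{Convergence of large balls}

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that for all $n,r\ge1$:
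\begin{enumerate}
\item $\Delta(n,r)\le1-e^{-200r^2/n}$ if $r\le n/100$;
\item $\Delta(n,r)\ge1-e^{-cr^2/n}$;
\item $\Delta(n,r)=1$ if $r\ge n/c$.
\end{enumerate}
In particular, $\Delta(n,r)$ is within constant factors of $\min(1,r^2/n)$. As $n\to\infty$ with $r=r(n)$, it tends to $0$ if and only if $r/\sqrt n\to0$, and to $1$ if and only if $r/\sqrt n\to\infty$.
\end{theorem}

We prove (i) here, and (ii) and (iii) in Section~\ref{sec:lower}. Write $\pi^{(j)}$ for the result of $j$ moves applied to $\pi$. We view a bijection as its set of \emph{cells} $(i,\pi(i))$. The next lemma is a standard switching estimate, of the kind behind the local lemma for permutations \cite{ES,LS}.

\begin{lemma}\label{lem:avoid}
Let $\mathcal F$ be a set of cells in an $N\times N$ array with at most $d$ in each row and column, where $N>2d+1$. A uniformly random bijection avoids $\mathcal F$ with probability at least $\exp\bigl(-|\mathcal F|/(N-2d-1)\bigr)$.
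\end{lemma}

\begin{proof}
Fix $(i,a)\in\mathcal F$, and let $\Omega$ be the set of bijections avoiding some given subset of $\mathcal F$. If $\pi\in\Omega$ and $\pi(i)=a$, there are at least $N-2d$ rows $i'$ for which neither $(i,\pi(i'))$ nor $(i',a)$ is in $\mathcal F$. Swapping the values in rows $i$ and $i'$ gives an element of $\Omega$ from which $\pi$ and $i'$ can be recovered. So $\P[\pi(i)=a\mid\Omega]\le1/(N-2d)$. Now forbid the cells one at a time, and use $1-1/x\ge e^{-1/(x-1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Put $d=2r+1$. We encode both balls by the same finite data and compare the two laws of this data.

\step{1}{Patterns.}
A \emph{pattern} of size $k$ is a sequence of $k+r$ symbols, consisting of $k$ letters from $\{-r,\ldots,r\}$ and one copy of each of the markers $*_1,\ldots,*_r$. It defines words $w_0,\ldots,w_r$. To form $w_j$, delete the markers of index greater than $j$. Add to each letter the number of remaining markers to its right, and replace $*_i$ by the number of markers among $*_{i+1},\ldots,*_j$ to its right. Bumping $*_j$ in $w_j$ gives $w_{j-1}$. The \emph{ball of the pattern} is the ball of radius $r$ in $D(w_r)$ about the vertex reached by bumping $*_r,\ldots,*_1$.

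Reading the points of $\xi_{-r},\ldots,\xi_r$ and $U_1,\ldots,U_r$ from left to right gives a random pattern. Labels change by at most one across an edge of $T$, so the ball of this pattern is $T(r)$. Each pattern of size $k$ occurs with probability
\begin{equation}\label{eq:pattern}
\frac{e^{-d}d^k}{k!}\cdot d^{-k}\cdot\frac{k!}{(k+r)!}=\frac{e^{-d}}{(k+r)!}.
\end{equation}

\step{2}{Skeletons.}
A \emph{skeleton} of size $k$ consists of values $a_1,\ldots,a_r$ and a set of $k$ cells $(i,a)$ with $|a-i|\le r$. We require the $k$ positions to be distinct, and the $r+k$ values to be distinct and greater than $2r$. A permutation $\pi$ \emph{has} this skeleton if $\pi(j)=a_j$ for $j\le r$, and the $k$ cells are exactly the cells of $\pi$ with $i>r$ and $|\pi(i)-i|\le r$. A permutation has at most one skeleton.

Suppose that $\pi$ has a skeleton. Its first $r$ moves are those of $a_1,\ldots,a_r$. Read the $r+k$ cards of the skeleton from left to right in $\pi^{(r)}$, writing $*_j$ for $a_j$ and writing the separation in $\pi$ for each of the other $k$ cards. This gives a pattern that depends only on the skeleton. A move raises the separation of exactly those cards that end up to the left of the moved card. Hence in $\pi^{(j)}$, the separations of the $k$ cards and of $a_1,\ldots,a_j$ spell $w_j$.

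No fixed points other than those predicted by these words occur within distance $r$ of $\pi$. A card outside the skeleton is never moved there, and it starts with separation greater than $r$ in absolute value. A card that has been bumped, or a card $a_j$ that has not yet been moved, lies in the first $2r$ positions and has value greater than $2r$. So the ball about $\pi$ is the ball of the pattern.

The pattern and the set of positions of the $r+k$ cards in $\pi^{(r)}$ determine the skeleton. Indeed, $w_r$ gives the values of the cards, and the letters then give the original positions. Therefore at most $\binom n{r+k}$ skeletons share a pattern of size $k$.

\step{3}{Counting.}
Let $k\le n/8$. Fixing a skeleton leaves $N=n-r-k$ rows and columns, in which we must avoid the cells with $|a-i|\le r$. Since $N-2d-1\ge0.79n$ and $d(2d+1)\le21r^2$, Lemma~\ref{lem:avoid} shows that $\pi_n$ has this skeleton with probability at least
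\[
\omega_k=n^{-(r+k)}\exp(-d-30r^2/n).
\]
Give the skeleton weight $\omega_k$. By Step~2, the total weight of the skeletons with a given pattern is at most \eqref{eq:pattern}. So the two balls can be coupled to agree with probability at least the total weight of all skeletons of size at most $n/8$.

There are at least $(n-4r-2k)^{r+k}d^k/k!$ skeletons of size $k$. To see this, choose the $a_j$ first. Then choose the cells one at a time, each by its separation and a value in $(2r,n-r]$, avoiding the values and positions already used. Let $K$ be Poisson with mean $d$. Using $1-y\ge e^{-2y}$ for $0\le y\le1/2$, we obtain
\[
1-\Delta(n,r)\ge e^{-30r^2/n}\,\E\Bigl[e^{-8(r+K)^2/n};\ K\le n/8\Bigr].
\]
We have $\E[(r+K)^2\mid K\le n/8]\le\E(r+K)^2\le19r^2$. Markov's inequality for $K^2$ gives $\P[K>n/8]\le768r^2/n^2$, and hence $\P[K\le n/8]\ge e^{-16r^2/n}$, since $n\ge100r$. By Jensen's inequality, $1-\Delta(n,r)\ge e^{-(30+152+16)r^2/n}$.
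\end{proof}

\section{Combinatorics of reentry}

For a permutation $\sigma$, let $D(\sigma)$ be its tree of descendants and $h(\sigma)$ the height of this tree. Let $b(\sigma)$ be the length of the reduction of its word of separations. A card is \emph{live} if it is not $1$ and its separation is nonnegative. Along a downward path, a card that is not live is never bumped and never becomes live. The following lemma is essentially contained in \cite[Section~4]{JSS}.

\begin{lemma}\label{lem:path}
Let $a_1<\cdots<a_k$ be the cards bumped along a downward path from $\sigma$, and let $t_i$ count the steps that bump one of $a_i,\ldots,a_k$. The positions of these cards in $\sigma$ form a complete set, so $k\le b(\sigma)$. Moreover, with $t_{k+1}=0$,
\begin{equation}\label{eq:path}
t_i\le1+\Bigl(1+\frac1{a_i-i}\Bigr)t_{i+1},
\qquad\text{and hence}\qquad
t_1\le k\prod_{i=1}^k\Bigl(1+\frac1{a_i-i}\Bigr).
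\end{equation}
\end{lemma}

\begin{proof}
A card that jumps over $a_i$ stays to its left until $a_i$ is bumped. So if $a_i$ has separation $s$ in $\sigma$, then before its first bump it is jumped by $s$ distinct cards that started to its right. This gives completeness. Between two bumps of $a_i$, it is jumped by $a_i-1$ distinct cards, of which at least $a_i-i$ are larger. Thus $a_i$ is bumped at most $1+t_{i+1}/(a_i-i)$ times.
\end{proof}

We next describe the effect of a single reentering card. Fix $q\ge1$. For a finite rooted tree $D$, define $\Phi_q(D)$ recursively as follows. Take a copy of $D$, and for every vertex $y$ at depth $q$ replace the subtree $D_y$ of its descendants by $\Phi_q(D_y)$. Attach the root of this modified copy as an extra child of the root of $D$. The extra child represents bumping a card of value $q+1$, which returns after $q$ other bumps. By induction, if $D$ has height $H$, then $\Phi_q(D)$ has height $H+\lfloor H/q\rfloor+1$.

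\begin{proposition}\label{prop:obstruction}
If $\beta$ is reduced and $|\beta|\ge2q+1$, then $\Phi_q(D(\beta))$ is not a word tree.
\end{proposition}

\begin{proof}
We begin with what one period of the reentering card reveals.

\begin{claim}
Let $\gamma$ be reduced with $|\gamma|\ge q+1$. Suppose that $\Phi_q(D(\gamma))\cong D(\lambda0\mu)$, where $\lambda0\mu$ is reduced and in standard form. Then $\min\lambda=q+1$ and $|\mu|\ge q+1$. Furthermore $\gamma=\lambda^*\mu$, where $\lambda^*$ is a subword of $\lambda$ that retains every letter $q+1$. In particular, the leftmost letter of $\gamma$ that is at most $q+1$ equals $q+1$.
\end{claim}

The extra child has the tallest subtree. By Lemma~\ref{lem:child}(i), this subtree is isomorphic to $D((\lambda-1)\mu)$, and $D(\lambda\mu)\cong D(\gamma)$. Lemma~\ref{lem:reconstruct} gives $\red(\lambda\mu)=\gamma$. The subtree of the extra child agrees with $D(\gamma)$ through depth $q$ and has more vertices at depth $q+1$. So $\min\lambda=q+1$ by Lemma~\ref{lem:child}(ii). If $|\mu|\le q$, the reduction of $\lambda\mu$ would delete all of $\lambda$, leaving $|\gamma|\le q$. Hence $|\mu|\ge q+1$, and the reduction keeps each letter $q+1$ of $\lambda$. This proves the claim.

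Now suppose that $\Phi_q(D(\beta))\cong D(\lambda0\mu)$, and apply the claim to write $\beta=\lambda^*\mu$. Let $\beta'$ and $\mu'$ be obtained from $\beta$ and $\mu$ by bumping the leftmost zero $q$ times. The letters of $\lambda^*$ exceed $q$, so these bumps all take place in $\mu$, and
\[
\beta'=(\lambda^*-q)\mu',\qquad|\beta'|\ge q+1.
\]
Consider the vertex at depth $q+1$ on the path to the deepest vertex. In $\Phi_q(D(\beta))$, its subtree is $\Phi_q(D(\beta'))$, because the height of $\Phi_q(D)$ increases strictly with that of $D$. In $D(\lambda0\mu)$, it is the reduced word $(\lambda-q-1)\mu'$. Write $\lambda-q-1=\lambda'0\nu$ with the displayed zero leftmost. Then $\lambda'0(\nu\mu')$ is a standard form, and the claim applied to $\beta'$ gives $\min\lambda'=q+1$.

It follows that in $\lambda$, the leftmost letter $q+1$ is preceded only by letters at least $2q+2$. This letter is retained in $\lambda^*$. So $\beta'$ contains a letter $1$ preceded only by letters at least $q+2$. But the claim says that the leftmost letter of $\beta'$ that is at most $q+1$ equals $q+1$, and $q+1\neq1$.
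\end{proof}

A permutation may have many small cards reentering at once. We can discard all but one of them by declining to bump them.

\begin{proposition}\label{prop:isolate}
Let $v$ be the smallest live card of $\sigma$, and suppose that $b=b(\sigma)\ge32v$. Then $\sigma$ has a proper descendant $\sigma'$ such that $D(\sigma')$ is not a word tree and all its vertices are within distance $200b$ of $\sigma$.
\end{proposition}

\begin{proof}
Let $Z=\lfloor b/4\rfloor\ge8v$ and $q=v-1$.

\step{1}{Discarding the other small cards.}
At least $3Z$ of the letters kept in the reduction lie at positions greater than $Z$. So there are distinct cards $c_1,\ldots,c_{3Z}$ at such positions that can be bumped in this order. Follow this sequence, but whenever $v$ is a fixed point, bump it before continuing. These extra bumps affect only the first $v$ positions, so they do not disturb the sequence, and $v$ remains live.

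Let $\sigma'$ be the permutation just after $c_Z$ is bumped. Its depth is at most $2Z$. Each $c_i$ jumps over every live card of value at most $Z$, and such a card starts with separation less than $Z$. Hence in $\sigma'$ and all its descendants, every live card other than $v$ exceeds $Z$.

By Lemma~\ref{lem:path}, a path down from $\sigma'$ bumps at most $b$ distinct cards. They satisfy $a_1-1\ge1$ and $a_i-i\ge Z-1$ for $i\ge2$. As $b\ge64$, we have $b/(Z-1)\le4b/(b-7)<4.5$. Thus \eqref{eq:path} gives $h(\sigma')\le2e^{4.5}b<181b$, which proves the assertion about distances.

\step{2}{Finding the forbidden subtree.}
For $\tau\in D(\sigma')$ in which $v$ is fixed, let $\beta(\tau)$ be the word of separations at the positions greater than $v$. Call $\tau$ \emph{good} if $|\red\beta(\tau)|\ge2q+1$. Good vertices exist. If we continue the route of Step~1 past $\sigma'$, then $v$ is fixed after at most $q$ more of the $c_i$, and at least $2Z-q\ge2q+1$ of them remain. Let $\tau$ be a good vertex of maximal depth.

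Consider a path down from $\tau$ with at most $3q+1$ bumps of cards other than $v$. Since $v$ is never bumped twice in a row, its length is less than $6v$. A card that starts in the first $v$ positions, or that has been bumped, therefore stays in the first $7v$ positions. Unless it is $v$, it cannot then be bumped, because the other live cards exceed $8v$. The remaining cards are unaffected by bumps of $v$, and their separations evolve exactly as the letters of $\beta(\tau)$. The card $v$ becomes fixed again $q$ steps after each of its bumps. If it is passed over when fixed, it is never fixed again.

If $|\red\beta(\tau)|\ge3q+1$, we could bump $v$ and then take the first $q$ steps of a longest path in $D(\beta(\tau))$, reaching a deeper good vertex. So $|\red\beta(\tau)|\le3q$, and the preceding description covers all of $D(\tau)$. It says that $D(\tau)\cong\Phi_q(D(\beta(\tau)))$. By Proposition~\ref{prop:obstruction}, this is not a word tree, and so neither is $D(\sigma')$.
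\end{proof}

\section{Divergence from the limit tree}\label{sec:lower}

We make no attempt to optimize constants. Put $A=4^{36}$. Let $s$ be an integer with $1\le s\le n$, and let $m=As$. Call $\pi$ \emph{sparse} if $b(\pi^{(j)})\le101m$ for every $j\le m$ for which $\pi^{(j)}$ exists.

\begin{lemma}\label{lem:inadmissible}
Suppose that $\pi$ is sparse and that one of $\pi(1),\ldots,\pi(s)$ is at most $s$. If $r\ge A^2s$, then the ball of radius $r$ about $\pi$ is not $r$-admissible.
\end{lemma}

\begin{proof}
Let $\sigma$ be the base above $\pi$ if it is reached within $m$ moves, and let $\sigma=\pi^{(m)}$ otherwise. Put $b=b(\sigma)\le101m$, and let $v$ be the smallest live card of $\sigma$, with $v=\infty$ if there is none.

If $b\ge32v$, take $\sigma'$ from Proposition~\ref{prop:isolate}. All of $D(\sigma')$ lies within distance $m+200b<r$ of $\pi$. Deleting the edge from $\sigma'$ to its parent shows that the ball is not admissible.

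Suppose instead that $b<32v$. Since $(1+1/(v-1))^v\le4$ for $v\ge2$, Lemma~\ref{lem:path} gives $h(\sigma)\le4^{32}b$. If $\sigma$ is a base, the whole component lies within distance $m+4^{32}\cdot101m<r$ of $\pi$, and again the ball is not admissible.

In the remaining case $\sigma=\pi^{(m)}$ is not a base, and $h(\sigma)\ge m$. Consider the leftmost card of $\pi$ that is at most $s$. All cards ahead of it are reinserted behind it, so it reaches the front in fewer than $s$ moves. It is not $1$, so it is moved. A move never makes a nonnegative separation negative, so this card is live in $\sigma$, and $v\le s$. Then $m\le h(\sigma)<32\cdot4^{32}s<m$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:sparse}
Conditionally on any values of $\pi_n(1),\ldots,\pi_n(s)$, the permutation $\pi_n$ is sparse with probability at least $1-e^{-s}/2$.
\end{lemma}

\begin{proof}
We may assume that $n>101m$. Split the last $N=n-s$ positions into a left and a right interval, each of size at most $2N/3$. Let $X$ count the cards in the right interval with separation in $[-m,11m)$. Let $Y$ count those in the left interval with separation in $[-m,101m)$.

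Suppose that $b(\pi_n^{(j)})>101m$ for some $j\le m$. The cards starting at positions greater than $m$ have not been moved. They retain their order, and their separations have risen by at most $m$. At least $100m$ of them are kept in the reduction for $\pi_n^{(j)}$. The $i$th of these from the right has separation in $[0,m+i)$ in $\pi_n^{(j)}$, and so had separation in $[-m,m+i)$ in $\pi_n$. According as the $(10m)$th started in the right or the left interval, we get $X\ge10m$ or $Y\ge90m$.

Under the conditioning, any $k$ given cells in the last $N$ rows are all present with probability at most $(N-k)!/N!$. Hence $\E\binom Xk\le(8m)^k/k!$ and $\E\binom Yk\le(68m)^k/k!$. This gives $\E(5/4)^X\le e^{2m}$ and $\E(5/4)^Y\le e^{17m}$. By Markov's inequality,
\[
\P[X\ge10m]+\P[Y\ge90m]\le2e^{-m/5}\le e^{-s}/2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and (iii)]
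Take $c=1/(8A^4)$. Recall that $\Delta(n,r)$ is at least the probability that $F_n(r)$ is not $r$-admissible. If $r\ge A^2n$, every permutation satisfies the hypotheses of Lemma~\ref{lem:inadmissible} with $s=n$. Then $\Delta(n,r)=1$, which proves (iii), and also (ii) in this range.

If $A^2\le r<A^2n$, let $s=\lfloor r/A^2\rfloor$. The first $s$ cards all exceed $s$ with probability at most $(1-s/n)^s\le e^{-s^2/n}$. Put $z=e^{-s^2/(2n)}$, so that $z\ge e^{-s}$. The two lemmas give
\[
\Delta(n,r)\ge(1-z^2)(1-z/2)\ge1-z\ge1-e^{-cr^2/n}.
\]

If $r<A^2$, it suffices to show that $\Delta(n,r)\ge1/(3n)$. For $n\ge3$, with at least this probability $\pi_n$ has $1$ as its only fixed point and is an isolated vertex. For $n\le2$, the root has degree at most one, whereas the root of $T$ has degree at least two with probability $1-1/e$.
\end{proof}

\section{Distances to leaves and to the base}

\subsection{The tree of descendants}

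Let $M_n$ and $L_n$ be the least and greatest depths of a leaf of $D(\pi_n)$. By \cite[Section~5]{JSS}, the corresponding depths in $D(\rho_0)$ are Poisson with mean $1$ and geometric with mean $e-1$.

\begin{theorem}\label{thm:leaves}
The distance $\dtv(D(\pi_n),D(\rho_0))$ has order $1/n$. So do the total variation distances from $M_n$ and $L_n$ to their limits.
\end{theorem}

\begin{proof}
The permutation $\pi_n$ has no children when it has no fixed point except possibly $1$. This has probability $e^{-1}(1+1/n)+O(1/n!)$, against $e^{-1}$ for $\rho_0$. All three lower bounds follow, and it remains to prove the upper bound for the trees.

Let $\beta$ be a reduced word of length $k$. The right-to-left scan of $\rho_0$ keeps exactly the points $x_1<\cdots<x_k$ with labels $\beta_1,\ldots,\beta_k$ when these are present and no other point $y$ has label between $0$ and $\#\{j:x_j>y\}$. So it yields $\beta$ with probability
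\[
p(\beta)=\int_{0<x_1<\cdots<x_k<1}e^{-1-\sum x_j}\,dx=\frac{e^{-1}(1-e^{-1})^k}{k!}.
\]
These probabilities sum to one, as there are $k!$ reduced words of length $k$.

Assume that $3k+3\le n/2$. Call positions $i_1<\cdots<i_k$ \emph{spaced} if the gaps between consecutive terms of $0,i_1,\ldots,i_k,n$ all exceed $k+1$. Consider the event that $\pi_n(i_j)=i_j+\beta_j$ for all $j$, and that each other position $i$ has separation outside $[0,\#\{j:i_j>i\}]$. On this event the reduction keeps exactly these $k$ positions. Only these $k$ cards can be bumped, and each exceeds $k+1$. None is bumped twice, since that would require it to be jumped by more than $k$ distinct cards. Thus $D(\pi_n)\cong D(\beta)$.

The event forbids at most $n+\sum i_j$ cells, with at most $k+1$ in a row or column. By Lemma~\ref{lem:avoid}, its probability is at least
\[
n^{-k}\exp\Bigl(-1-\sum i_j/n-6(k+1)^2/n\Bigr).
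\]
These events are disjoint. Sum over spaced positions and compare with the integral, taking $i_j=\lfloor nx_j\rfloor$. After normalization, the $x_j$ are the order statistics of $k$ independent variables with density at most $2$. They fail to give spaced positions with probability $O((k+1)^3/n)$. So for an absolute constant $C$, the events for $\beta$ have total probability at least $p(\beta)(1-C(k+1)^3/n)$. Taking $C\ge6$ makes this trivial for $3k+3>n/2$. Summing the errors over $\beta$ gives $O(1/n)$.
\end{proof}

\subsection{The path to the base}

Let $R_n$ be the distance from $\pi_n$ to its base.

\begin{theorem}\label{thm:base}
As $n\to\infty$:
\begin{enumerate}
\item the base above $\pi_n$ is the identity with probability $(1+o(1))/n$;
\item $\E R_n\sim\kappa2^n/n$ for a constant $\kappa\in[1/16,1/2]$.
\end{enumerate}
\end{theorem}

Both parts use the following observation. Given a threshold $z$, call the cards greater than $z$ \emph{large}. Call the first $z$ positions the \emph{head} and the others the \emph{tail}. Moving a card that is not large changes neither the tail nor the order of the large cards in the head. A large move sends the first large card of the head into the tail, and pushes the first card of the tail to the end of the head. A card is moved at some later time exactly when it is ahead of $1$.

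Consequently, suppose that $1$ starts in the tail at position $n-k$ and that all large cards start in the head. Then the sequence of large moves, with values measured from $n$, depends only on $k$, on $n-z$, and on the initial order of the large cards.

\begin{proof}[Proof of Theorem~\ref{thm:base}(i)]
Condition on $1$ being at position $n-k$. If $k=0$, the identity is always reached. Indeed, when $1$ is at position $p$ and is followed by $p+1,\ldots,n$, only the card $p$ can pass it. In general the cards behind $1$ keep their order, so the identity is reached with probability at most $1/k!$. By dominated convergence, it suffices to show that this probability tends to $0$ for each fixed $k\ge1$.

Fix $J>k+1$. With probability tending to one, the $J$ largest cards start in the first $n-J$ positions. We condition on this as well, and their order is then uniform. Let $E_z$ be the event that the last moves of $n,n-1,\ldots,z$ occur in this order. If the identity is reached, then $E_{n-J+1}$ holds, because a card is displaced for good if a larger card is moved after its last move. For $n-J<z\le n-k$, our observation shows that $E_z$ depends only on the initial order of $z,\ldots,n$.

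Let $n-J<z<n-k$, and fix the order of the large cards. We claim that $E_z$ fails for at least one of the $n-z+1$ ways to insert $z$ into this order. Let $g(i)$ be the number of large cards in the head after $i$ large moves, and let the $i^*$th large move be the one that pushes $1$ into the head. We have $g(0)=n-z$ and $g(i)-g(i+1)\in\{0,1\}$. Also $g(i)\ge1$ for $i\le i^*$, since the $k$ cards that started behind $1$ are still in the tail and are not large.

If $z$ is moved after exactly $i<i^*$ large moves, it lands ahead of $1$ and behind $g(i)$ large cards. Its next move then comes after exactly $\varphi(i)=i+g(i)$ large moves. If $z$ is moved after exactly $i^*$ large moves, it lands behind $1$ while a large card is still ahead of $1$, and so $E_z$ fails.

The function $\varphi$ has increments in $\{0,1\}$, with $\varphi(0)=n-z$ and $\varphi(i)>i$ for $i<i^*$. Hence every $i$ with $n-z<i\le i^*$ equals $\varphi(i')$ for some $i'<i$. Taking preimages repeatedly, we find $i_0\le n-z$ whose orbit under $\varphi$ reaches $i^*$. If $z$ starts behind exactly $i_0$ large cards, its first move comes after $i_0$ large moves, and $E_z$ fails. This proves the claim.

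Since $E_z\subseteq E_{z+1}$, we conclude that
\[
\P[E_{n-J+1}]\le\prod_{j=k+2}^J\Bigl(1-\frac1j\Bigr)=\frac{k+1}J.
\]
Let $n\to\infty$ and then $J\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:base}(ii)]
Let $t(z)$ count the moves of cards greater than $z$, so that $R_n=t(1)$. We apply \eqref{eq:path} to reversed sequences of moves. It always gives $t_i+1\le2(t_{i+1}+1)$. If some card $u\ge2$ is not moved and $a_i>u$, then $a_i-i\ge2$, and it gives $t_i+2\le\frac32(t_{i+1}+2)$. This has two consequences:
\begin{enumerate}[label=(\alph*)]
\item if $2\le u\le z$, at most $2(3/2)^{n-z}$ moves of cards greater than $z$ occur before $u$ is first moved;
\item if $u\ge2$ is never moved, then $R_n\le2^n(3/4)^{n-u}$.
\end{enumerate}
If $\pi_n(n)\ne1$, then each of the last two cards is either $1$ or is never moved. Summing (b) over their possible values gives $\E[R_n;\,\pi_n(n)\ne1]=O(2^n/n^2)$.

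Now condition on $\pi_n(n)=1$, and let $2\le z\le n$. The card $z$ is moved $t(z-1)-t(z)$ times, and this is at most $t(z)+1$. Let $u$ be the rightmost of the cards $2,\ldots,z$ in $\pi_n$. Once $u$ has been moved, all these cards have been moved, and they remain in the head. From then on, whenever a large card is in front, they fill positions $2,\ldots,z$. So $z$ is moved between any two subsequent large moves. With (a), this shows that
\[
t(z-1)=2t(z)+O\bigl((3/2)^{n-z}\bigr).
\]
Multiplying by $2^{z-1}$ and summing over $2\le z\le n-J$, we get
\[
2^{-n}R_n=2^{-J-1}t(n-J)+O\bigl((3/4)^J\bigr),
\]
with an absolute implied constant. For fixed $J$ we have $t(n-J)<2^J$. By our observation, with probability tending to one, $t(n-J)$ is a fixed function of the uniform order of the $J$ largest cards. So its mean converges. Letting $J\to\infty$ shows that $2^{-n}\E[R_n\mid\pi_n(n)=1]$ converges to some $\kappa\le1/2$.

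Finally, with conditional probability $1/2$ the card $n-1$ starts ahead of $n$. In that case the row ends in $n-1,1,n$ just after $n$ is moved. Until it reaches the front, $n-1$ then plays the part of $1$ in a row of $n-2$ cards. By the case $k=0$ above, its next move produces $2,3,\ldots,n-2,1,n-1,n$. From there the base is $2^{n-3}-1$ moves away \cite{McK}. Hence $\kappa\ge1/16$.
\end{proof}

\section{Further questions}

Theorem~\ref{thm:main} finds the order of $-\log(1-\Delta(n,r))$ for $r\le n/100$, but our constants are far apart. We have not determined the exact shape of the transition.

\begin{question}
Does $\Delta(n,\lfloor x\sqrt n\rfloor)$ converge for each $x>0$, and if so, to what function of $x$?
\end{question}

The proof of Theorem~\ref{thm:base} expresses $\kappa$ as a limit of finite averages, with exponentially small error. It also shows that the mean of $R_n$ comes from an event of probability $1/n$, and so it does not describe a typical permutation.

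\begin{question}
Does $\kappa$ have a closed form? What is the limiting law of $R_n$ under a suitable normalization?
\end{question}

\begin{thebibliography}{9}

\bibitem{AD} D.~Aldous and P.~Diaconis, Shuffling cards and stopping times, \emph{Amer. Math. Monthly} \textbf{93} (1986), 333--348.

\bibitem{ES} P.~Erd\H{o}s and J.~Spencer, Lopsided Lov\'asz local lemma and Latin transversals, \emph{Discrete Appl. Math.} \textbf{30} (1991), 151--154.

\bibitem{JSS} T.~Johnson, A.~Schilling, and E.~Slivken, Local limit of the fixed point forest, \emph{Electron. J. Probab.} \textbf{22} (2017), paper no.~18.

\bibitem{LS} L.~Lu and L.~A.~Sz\'ekely, A new asymptotic enumeration technique: the Lov\'asz local lemma, arXiv:0905.3983.

\bibitem{McK} G.~McKinley, \emph{A problem in card shuffling}, undergraduate thesis, University of California, Davis, 2015.

\bibitem{Par} J.~Parlett, Fixed point homing shuffles, \emph{Discrete Math. Theor. Comput. Sci.} \textbf{27}:1 (2025), paper no.~9.

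\bibitem{RS} S.~Regan and E.~Slivken, Expected size of a tree in the fixed point forest, \emph{Discrete Math. Theor. Comput. Sci.} \textbf{21}:2 (2019), paper no.~1.

\end{thebibliography}

\end{document}
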